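\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Delay Induced Strange Attractors in a Fundamental Power System Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a time delay in the excitation of a generator can create strange attractors in the single machine infinite bus model. The result holds for all reactances with the usual ordering, a fast exciter, a sufficiently large field time constant, and an open set of loadings and regulator settings near the transient power limit. The operating point is stable up to a critical delay, where it undergoes a supercritical Andronov-Hopf bifurcation. A Shilnikov homoclinic loop forms at a larger delay. Between these two delays there are arbitrarily long sequences of period doublings and, for a set of delays of positive measure, strange attractors carrying Sinai-Ruelle-Bowen measures. The proof is entirely analytic.
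\end{abstract}

\section{Introduction}
Chaos in power system models has a long history. Melnikov's method gives horseshoes \cite{kopell} and Arnold diffusion \cite{salam} for coupled swing equations, but these motions are not attracting. Chaotic attractors were found numerically in a three node network \cite{chiang} and in a single machine with excitation limits \cite{ji}. Kavasseri \cite{kav} considered a delay in the excitation of a Single Machine Infinite Bus (SMIB) system and gave conditions for a delay induced Andronov-Hopf bifurcation. He left the stability of the resulting cycle open, and reported period doubling and a strange attractor on the basis of simulations.\\

\noindent The later analytical work known to us stops at the first bifurcation. Exact delay margins were obtained by Ayasun \cite{ayasun} and by S\"onmez and Ayasun \cite{sonmez}. Scholl, Gr\"oll and Hagenmeyer \cite{scholl} found the first Lyapunov coefficient for the swing equation with delayed damping, and followed its period doublings numerically. Ma and Min \cite{ma} simulated chaotic and coexisting motions in a delayed power system. We know of no proof that a delayed generator model has a strange attractor. Such proofs are difficult for given delay equations: symbolic dynamics for the Mackey-Glass equation near its classical parameters was established only recently, with computer assistance \cite{henot}.\\

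\noindent In this paper we prove that the whole sequence of behaviors reported in \cite{kav} occurs in the model of that paper as the delay alone is increased. Proposition 4 gives the precise statement. The small parameter is the reciprocal of the field time constant, and the operating points lie near the peak of the transient power-angle curve. The particular data simulated in \cite{kav} are not covered.\\

\noindent We reduce the model to a third order equation, construct a heteroclinic cycle with one explicit connection, and split it into a saddle-focus loop. This strategy comes from the study of triple zero eigenvalues \cite{arneodo,ibanez,barrientos}. The theorem of Ib\'a\~nez and Rodr\'{\i}guez \cite{ibanez} does not apply here, because the quadratic coefficient that it requires to be nonzero vanishes. We arrive instead at an equation that also describes travelling waves on a convecting fluid. In that setting closed form kinks are known \cite{lou,cornejo}, and homoclinic and chaotic waves were studied by Nekorkin and Velarde \cite{nekorkin}. Our main task is to prove that this equation has a strongly dissipative loop which the delay splits transversally. We do so by reducing its adjoint variational equation to a second order equation whose solutions have at most one zero.

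\section{System Model}
We use the flux decay generator and single time constant exciter of \cite{kav}, without the limiter, as in the analysis there. Write $E=E'_q$ and
\begin{gather*}
M=\frac{2H}{\omega_b},\qquad \eps=\frac1{T'_{do}},\qquad X=x'_d+x_e,\qquad a=\frac{x_d+x_e}{X},\\
A=\frac{x_q}{x_q+x_e},\qquad B=\frac{x'_d}{X},\qquad C=1-B,\qquad h=\frac{x_q-x'_d}{x_q+x_e}.
\end{gather*}
After elimination of the stator currents the model reads\\

\noindent {\large $\Sigma_\tau$}:
\begin{align}
M\ddot\delta&=P_m-P(\delta,E),\label{s1}\\
\dot E&=\eps\,[-aE+(a-1)\cos\delta+E_{fd}(t-\tau)],\label{s2}\\
T_A\dot E_{fd}&=-E_{fd}+K_A\,[V_{ref}-V(\delta,E)].\label{s3}
\end{align}
The electrical power and terminal voltage are
\begin{gather*}
P=\frac{\sin\delta}{X}(E-h\cos\delta),\qquad V=\sqrt{v_d^2+v_q^2},\\
v_d=-A\sin\delta,\qquad v_q=B\cos\delta+CE .
\end{gather*}
The last formula is the standard relation $v_q=E'_q+x'_di_d$ \cite{padiyar}. It is misprinted in \cite{kav}, whose constant $K_6$ agrees with the form used here. Throughout we assume

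\begin{itemize}
\item[{[A1]}] $x_d>x'_d>0$, $x_q>x'_d$ and $x_e,H,\omega_b>0$;
\item[{[A2]}] $0<T_A\le\sqrt{H(x'_d+x_e)/\omega_b}$.
\end{itemize}

\noindent The machine and exciter time constant of \cite{kav} satisfy both. The Heffron-Phillips constants are $K_1=P_\delta$, $K_2=P_E$, $K_3=1/a$, $K_4=(a-1)\sin\delta$, $K_5=V_\delta$ and $K_6=V_E$, where subscripts $\delta,E$ denote partial derivatives. Put
\[
R(\delta,E)=aE-(a-1)\cos\delta+K_AV(\delta,E).
\]
A point $(\delta_0,E_0)$ is an equilibrium when $P_m=P(\delta_0,E_0)$ and $K_AV_{ref}=R(\delta_0,E_0)$. We may therefore prescribe $(\delta_0,E_0)$ in place of $(P_m,V_{ref})$.\\

\noindent We work near a {\em reference point} $(\delta_*,E_*,K_*)$ at which $P_\delta=R_\delta=0$. It is given by $\pi/2<\delta_*<3\pi/4$ and
\begin{equation}
\cos\delta_*=-s,\qquad E_*=\frac{h(1-2s^2)}{s},\qquad K_*=-\frac{K_4}{K_5}=\frac{(a-1)V}{A^2s+Bv_q}.\label{ref}
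\end{equation}
As $s$ increases from $0$, $v_q$ decreases from $+\infty$. It reaches zero before $s=1/\sqrt2$, and there $V<1$. Hence for any prescribed voltage $V_*\ge1$ we can fix $s$ with $v_q>0$ and $V=V_*$. At this point $P_{\delta\delta}=-K_2\Lambda$, where $\Lambda=E_*+4hs$. With all quantities evaluated there, define
\begin{equation}
\alpha_0=R_E+\frac{R_{\delta\delta}}{\Lambda},\qquad
\gamma_0(\tau)=R_E+\frac{K_2K_4}{M}\Big(\frac{\tau^2}2+\tau T_A+T_A^2\Big).\label{ag}
\end{equation}
Appendix A shows that
\begin{equation}
0<\gamma_0(0)<6\alpha_0 .\label{ineq}
\end{equation}
Thus $\gamma_0(\tau)=6\alpha_0$ has exactly one positive root,
\begin{equation}
\tau_*=\sqrt{\frac{2M(6\alpha_0-R_E)}{K_2K_4}-T_A^2}\;-\;T_A .\label{taustar}
\end{equation}
All the bifurcations found below take place near this delay.

\section{Local Stability}
The characteristic function of an equilibrium is $\Delta(\lambda)=f(\lambda)+e^{-\lambda\tau}g(\lambda)$, where
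\begin{align*}
f(\lambda)&=(1+T_A\lambda)\,[(M\lambda^2+K_1)(\lambda+\eps a)-\eps K_2K_4],\\
g(\lambda)&=\eps K_A\,[K_6(M\lambda^2+K_1)-K_2K_5].
\end{align*}
In particular $\Delta(0)=\eps(K_1R_E-K_2R_\delta)$ does not depend on $\tau$.

Fix positive numbers $\alpha,\gamma,b$ with $\gamma/\alpha$ close to $6$. They will be specified in Section 5. By (\ref{ineq}) we can define $\sigma>0$ and a delay $\tau_0>0$ close to $\tau_*$ by
\[
\alpha_0=\sigma\alpha,\qquad \gamma_0(\tau_0)=\sigma\gamma .
\]

\subsection{Reduction to a third order equation}
At the reference point with $\eps=0$ we have $\Delta=M\lambda^3(1+T_A\lambda)$. Normalizing the delay to one makes $\tau$ a smooth parameter, and the center manifold theorem \cite{hale,diekmannbook} applies. For parameters near these values and $\tau$ near $\tau_0$, it gives a three dimensional locally invariant manifold. This manifold has any prescribed finite smoothness jointly in the state and the parameters. It contains all nearby equilibria and is locally exponentially attracting with asymptotic phase.

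The values $(\delta,\dot\delta,E)$ are coordinates on the center eigenspace, and hence on the manifold. Since $P_E\ne0$, so are $(x,\dot x,\ddot x)$ with $x=\delta-\delta_0$. On the manifold the bracket in (\ref{s2}) is a function $G(x,\dot x,\ddot x)$, depending also on the parameters, with $G(0)=0$. Differentiating (\ref{s1}) gives
\begin{equation}
M\dddot x=-P_\delta\,\dot x-\eps P_E\,G(x,\dot x,\ddot x).\label{red}
\end{equation}
We need two facts about $G$ at the reference point with $\eps=0$.

First, the center eigenspace consists of the polynomial solutions of the linearized system. For these, $E-E_0=-M\ddot x/K_2$ is constant. With $D=d/dt$, the deviation of $E_{fd}(t-\tau)$ is
\[
-K_A\Big[1-(\tau+T_A)D+\Big(\frac{\tau^2}2+\tau T_A+T_A^2\Big)D^2\Big]\big(K_5x+K_6(E-E_0)\big),
\]
where the operator is the expansion of $e^{-\tau D}(1+T_AD)^{-1}$. Since $K_AK_5=-K_4$, the linear part of $G$ is
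\begin{equation}
-K_4(\tau+T_A)\,\dot x+\frac{M\gamma_0(\tau)}{K_2}\,\ddot x .\label{Glin}
\end{equation}

Second, for $\eps=0$ the points $(x,0,0)$ are the equilibria on the curve $P=P_m$. Along this curve $E-E_0=\Lambda x^2/2+O(x^3)$ and $G=K_AV_{ref}-R$. Hence
\begin{equation}
G(x,0,0)=-\tfrac12\alpha_0\Lambda x^2+O(x^3).\label{Gquad}
\end{equation}

We now choose the operating point. Put $E_0=E_*$ and determine $\delta_0(\eps)$ and $K_A(\eps)$ from
\begin{equation}
K_1+\eps K_2\,G_{\dot x}(0)\big|_{\tau=\tau_0}=0,\qquad K_1R_E-K_2R_\delta=M\eps^2\sigma^3b .\label{choice}
\end{equation}
At the reference point with $\eps=0$, the Jacobian of these equations in $(\delta_0,K_A)$ is triangular, with nonzero diagonal entries $-K_2\Lambda$ and $-K_2K_5$. The implicit function theorem gives a solution within $O(\eps)$ of $(\delta_*,K_*)$, and
\begin{equation}
K_1=\eps K_2K_4(\tau_0+T_A)+O(\eps^2).\label{K1}
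\end{equation}
From now on $P_m$, $V_{ref}$ and $K_A$ have these values, and only $\tau$ is varied.

Give $\eps,x,\dot x,\ddot x$ the weights $1,2,3,4$, and let $\tau-\tau_0=O(\eps)$. By (\ref{Glin}) and (\ref{Gquad}), equation (\ref{red}) is
\[
\dddot x+d_2\ddot x+d_1\dot x+d_0x=\frac{K_2\Lambda}{2M}\,(2x\dot x+\eps\alpha_0x^2)+\cdots,
\]
where the omitted nonlinear terms have weight at least six. By (\ref{Glin}) and (\ref{choice}),
\[
d_2=\eps\sigma\gamma+O(\eps^2),\qquad d_1=-\frac{\eps K_2K_4}{M}(\tau-\tau_0)+O(\eps^3).
\]
The roots of $\lambda^3+d_2\lambda^2+d_1\lambda+d_0$ are the three small roots of $\Delta$. By Weierstrass preparation, $\Delta$ is this cubic times an analytic factor whose value at $\lambda=0$ is $M+O(\eps)$. Therefore $d_0=\eps^3\sigma^3b+O(\eps^4)$. Introduce the time $\eps\sigma t$ and set
\begin{equation}
x=\frac{2M\eps^2\sigma^2}{K_2\Lambda}\,\xi,\qquad \tau=\tau_0-\frac{\eps\sigma^2M}{K_2K_4}\,k,\label{scale}
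\end{equation}
with the constants taken at the reference point. Taylor's formula then gives the following.\\

\noindent {\bf Proposition 1}: {\em For each $r$ the center manifold can be chosen so that, in the variables (\ref{scale}), the equation on it converges as $\eps\to0$ to
\begin{equation}
\xi'''+\gamma\xi''+k\xi'+b\xi=(\xi^2)'+\alpha\xi^2 .\label{lim}
\end{equation}
The convergence is in $C^r$ on compact sets of $(\xi,\xi',\xi'',k)$. Increasing the delay corresponds to decreasing $k$.}

\subsection{Stability as a function of the delay}
The origin of (\ref{lim}) is stable for $k>b/\gamma$. At $k=b/\gamma$ a pair of eigenvalues crosses the imaginary axis at $\pm i\omega$, $\omega^2=b/\gamma$, with $d\lambda/dk=-1/(2\gamma+2i\omega)$. So for small $\eps$, $\Sigma_\tau$ has a transversal crossing at a delay $\tau_c=\tau_0+O(\eps)$, and is stable just below $\tau_c$.

To treat all other delays, put $\Omega=\omega^2$ and $m=K_1-M\Omega$. A root $i\omega$ of $\Delta$ requires the vanishing of
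\[
\Pi(\Omega)=|f(i\omega)|^2-|g(i\omega)|^2=(1+T_A^2\Omega)\,\Omega m^2+\eps^2Q(\Omega),
\]
where
\[
Q=(1+T_A^2\Omega)(am-K_2K_4)^2-K_A^2(K_6m-K_2K_5)^2 .
\]
By (\ref{choice}), $\Pi(0)=\Delta(0)\,(f(0)-g(0))$ is negative and of order $\eps^4$. Write $\Pi=\Pi(0)+\Omega W$, with
\[
W=(1+T_A^2\Omega)m^2+\eps^2\,\frac{Q(\Omega)-Q(0)}{\Omega}.
\]
As $\eps\to0$, $Q'(0)$ tends to $T_A^2K_2^2K_4^2+2MK_2K_4R_E>0$. Thus $W\ge c_0\eps^2$ on a fixed interval $[0,\Omega_0]$, for some $c_0>0$. The same bound holds for $\Omega\ge\Omega_0$, where $m^2\ge M^2\Omega^2/4$ and the second term of $W$ is $O(\eps^2\Omega^2)$. Every positive root of $\Pi$ is therefore $O(\eps^2)$. At such a root $m=O(\eps)$, so $\Pi'=W+\Omega W'\ge c_0\eps^2-O(\eps^3)>0$.

It follows that $\Pi$ has exactly one positive root $\omega_c^2$, and $\omega_c=O(\eps)$. Imaginary roots of $\Delta$ occur only at the delays $\tau_c+2\pi j/\omega_c$, $j\in\mathbb Z$. Since $2\pi/\omega_c>\tau_c$, none of these lies in $[0,\tau_c)$. At each of them $\Re e\,\{d\lambda/d\tau\}$ has the sign of $\Pi'(\omega_c^2)$ \cite{cooke}, which is positive. The operating point is thus stable for all $\tau\in[0,\tau_c)$ and unstable for all $\tau>\tau_c$.

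\section{Delay Induced Oscillations}
We first check that the system without delay has no sustained oscillation at the scale (\ref{scale}). Formulas (\ref{red})--(\ref{Gquad}) also hold on the center manifold of the ordinary differential equation $\Sigma_0$. By (\ref{K1}), its coefficients are
\[
d_2=\eps\gamma_0(0)+O(\eps^2),\qquad d_1=\eps K_2K_4\tau_0/M+O(\eps^2),\qquad d_0=O(\eps^3).
\]
In a ball of radius $O(\eps^2)$, equation (\ref{red}) can be written
\[
\dddot x+d_2\ddot x+d_1\dot x+n(x)=r_1\dot x+r_2\ddot x .
\]
Here $n'=O(\eps^3)$, $r_1=O(\eps^2)$ and $r_2=O(\eps^3)$, and $n''\ne0$ by (\ref{Gquad}). The function
\[
\frac{\ddot x^2}2+\frac{d_2}2\dot x\ddot x+\Big(\frac{d_1}2+\frac{d_2^2}4\Big)\dot x^2+n(x)\dot x+\frac{d_2}2\int_0^xn
\]
has time derivative
\[
-\frac{d_2}2\ddot x^2-\Big(\frac{d_1d_2}2-n'\Big)\dot x^2+(r_1\dot x+r_2\ddot x)\Big(\ddot x+\frac{d_2}2\dot x\Big).
\]
The last product is $O(\eps^{1/2})(\eps\ddot x^2+\eps^2\dot x^2)$, so the derivative is negative unless $\dot x=\ddot x=0$. The ball contains at most two equilibria. By LaSalle's principle and asymptotic phase, any solution of $\Sigma_0$ that stays in such a ball converges to one of them.\\

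\noindent Next we find the direction of the bifurcation at $\tau_c$. The values of $(\alpha,\gamma,b)$ that we shall use are close to $(c,6c,6c^2)$, with $c$ close to
\[
c_*=\frac{3-\sqrt6}{6}<\frac1{10}.
\]
Take exactly $(c,6c,6c^2)$ for the moment. At $k=b/\gamma$ the characteristic polynomial of (\ref{lim}) is $\chi_H(\lambda)=(\lambda+\gamma)(\lambda^2+\omega^2)$, with $\omega^2=c$. Let $N(\lambda)=(\lambda+c)/\chi_H(\lambda)$. An oscillation $\zeta e^{i\omega t}+\bar\zeta e^{-i\omega t}$ produces the mean value $2N(0)|\zeta|^2$ and the second harmonic $N(2i\omega)\zeta^2e^{2i\omega t}$. The coefficient of $\zeta|\zeta|^2$ in the Hopf normal form is therefore
\[
\ell=\frac{c+i\omega}{\chi_H'(i\omega)}\,[4N(0)+2N(2i\omega)]
=\frac{5c\,(c+i\omega)}{3i\omega^3(\gamma+i\omega)(\gamma+2i\omega)} .
\]
Its real part is
\[
\Re e\,\ell=\frac{10c\,(9c-1)}{3(\gamma^2+\omega^2)(\gamma^2+4\omega^2)}<0 .
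\]
This sign persists under small changes of $(\alpha,\gamma,b)$ and, by Proposition 1, for small $\eps$. We have proved the following.\\

\noindent {\bf Proposition 2}: {\em Let $(\alpha,\gamma,b)$ be close to $(c_*,6c_*,6c_*^2)$ and let $L>0$. For small $\eps$, the operating point (\ref{choice}) is exponentially stable for $0\le\tau<\tau_c$ and unstable for $\tau>\tau_c$. The Andronov-Hopf bifurcation at $\tau_c$ is nondegenerate and supercritical. Every solution of $\Sigma_0$ that stays within $L\eps^2$ of the operating point converges to an equilibrium.}

\section{A Homoclinic Loop}
In this section $t$ is the scaled time and $D=d/dt$. Put $k_0=c^2+6c-1$ and $\beta=c(1-c^2)$, and consider
\begin{equation}
(D+c+\eta)(\xi''+5c\xi'+k_0\xi-\xi^2)+\beta\xi-\kappa\xi'=0 .\label{fam}
\end{equation}
This is (\ref{lim}) with
\[
\alpha=c+\eta,\quad\gamma=6c+\eta,\quad b=6c^2+\eta k_0,\quad k=5c(c+\eta)+k_0-\kappa .
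\]
The parameter $\kappa$ enters only through $k$, so it represents the delay.

Until Section 5.3 we set $\kappa=\eta=0$. The equilibria are $O_1$, where $\xi=0$, and $O_2$, where $\xi=6c$. Their characteristic polynomials are
\begin{align*}
\chi_1(\lambda)&=(\lambda+1)\,(\lambda^2-(1-6c)\lambda+6c^2),\\
\chi_2(\lambda)&=(\lambda-1)\,(\lambda^2+(1+6c)\lambda+6c^2).
\end{align*}
The quadratic factor of $\chi_1$ has discriminant $1-12c+12c^2$, which vanishes at $c_*$. For $c<c_*$ its roots are real, $0<\rho_1<\rho_2<1$. For $c$ slightly above $c_*$, $O_1$ is a saddle-focus with a two dimensional unstable manifold. The stable eigenvalues $-\lambda_1,-\lambda_2$ of $O_2$ are real, with $\lambda_1>1>\lambda_2>0$.

\subsection{A heteroclinic cycle}
Let $z=1/(1+e^t)$, so that $z'=z^2-z$, and let
\begin{equation}
\xi_1=6z(z+c-1).\label{kink}
\end{equation}
Direct substitution (Appendix B) gives
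\begin{equation}
\xi_1''+5c\xi_1'+k_0\xi_1-\xi_1^2=-6\beta z,\qquad 6(D+c)z=\xi_1 .\label{kinkid}
\end{equation}
Hence $\xi_1$ solves (\ref{fam}). Its orbit $\Gamma_1$ runs from $O_2$ to $O_1$.

We construct a returning orbit by upper and lower solutions, as is done for monostable fronts \cite{diekmann}. Let $c<c_*$, and let $\mathcal G=(3-5cD-D^2)^{-1}$, which is convolution with a positive kernel. Bounded fixed points of
\[
\mathcal T\xi=\mathcal G\,[(3+k_0)\xi-\xi^2+w],\qquad w(t)=\beta\int_0^\infty e^{-cu}\xi(t-u)\,du,
\]
solve (\ref{fam}). The constant fixed points are $0$ and $6c$. Since $3+k_0>12c$, $\mathcal T$ preserves order on functions with values in $[0,6c]$. For $0<\lambda<1$ its linear part multiplies $e^{\lambda t}$ by
\[
j(\lambda)=1+\frac{\chi_1(\lambda)}{(\lambda+c)(3-5c\lambda-\lambda^2)} .
\]
Thus $j(\rho_1)=1$, and $\xi^+=\min(e^{\rho_1t},6c)$ satisfies $\mathcal T\xi^+\le\xi^+$.

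Choose $\lambda$ with $\rho_1<\lambda<\min(\rho_2,2\rho_1)$, so that $j(\lambda)<1$. Let $\xi^-=\max(0,e^{\rho_1t}-Ke^{\lambda t})$. For large $K$ we have $\xi^-\le\xi^+$ and $(\xi^-)^2\le e^{\lambda t}$, and therefore
\[
\mathcal T\xi^-\ge e^{\rho_1t}-(Kj(\lambda)+1)e^{\lambda t}\ge e^{\rho_1t}-Ke^{\lambda t}.
\]
Also $\mathcal T\xi^-\ge0$, so $\mathcal T\xi^-\ge\xi^-$. The iterates $\mathcal T^n\xi^+$ decrease to a nondecreasing fixed point between $\xi^-$ and $\xi^+$. Its limits at $\mp\infty$ must be $0$ and $6c$.

Translate this solution so that $\xi(0)=3c$, and let $c\uparrow c_*$. The integral equation bounds the derivatives uniformly, so a subsequence converges locally uniformly. The limit is a nondecreasing solution $\xi_2$ for $c=c_*$, whose orbit $\Gamma_2$ runs from $O_1$ to $O_2$. It has two further properties.

{\em The manifolds $W^u(O_1)$ and $W^s(O_2)$ meet transversally along $\Gamma_2$.} The adjoint variational equation along a solution $\xi$ of (\ref{fam}) is
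\begin{equation}
\psi'=c\psi+\phi,\qquad \phi''=5c\phi'+(2\xi-k_0)\phi+\beta\psi .\label{adj}
\end{equation}
A common tangent plane would give a nonzero solution of (\ref{adj}) that decays as $t\to\pm\infty$. At $O_1$ the only positive exponent of (\ref{adj}) is $1$, with eigenvector $(\psi,\phi,\phi')=(1,1-c,1-c)$. Up to a common sign, all three components of the solution are then positive near $t=-\infty$. Since $\xi_2\ge0$ and $k_0<0$, all coefficients in (\ref{adj}) are positive. The three components increase for all $t$ and cannot decay, a contradiction.

{\em The orbit $\Gamma_2$ is not in the strong stable manifold of $O_2$.} Along $\Gamma_2$ we have $w=\xi^2-\xi''-5c\xi'-k_0\xi$. This is a smooth function of the state, equal to $6\beta$ at $O_2$. For $t\ge0$,
\[
6\beta-w(t)=\beta\int_0^\infty e^{-cu}\,[6c-\xi_2(t-u)]\,du\ge 3\beta e^{-ct}.
\]
Since $c<\lambda_1$, this excludes convergence at the rate $e^{-\lambda_1t}$.

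By transversality, $\Gamma_2$ persists with both properties for $c$ near $c_*$.

\subsection{Splitting of the explicit connection}
Put $p=1-6c-2z=\tanh(t/2)-6c$. The key fact, verified in Appendix B, is that if
\begin{equation}
F''+pF'+6c^2F=0,\label{F}
\end{equation}
then $\psi=F'-2cF$ solves (\ref{adj}) along $\Gamma_1$. Every solution of (\ref{F}) decays exponentially at both ends, with exponents $\lambda_1,\lambda_2$ at $-\infty$. The map $F\mapsto\psi$ is injective, because $e^{2ct}$ does not solve (\ref{F}). We thus obtain the whole two dimensional space of adjoint solutions that decay at $-\infty$. Integration by parts (Appendix B) gives
\begin{equation}
\int\psi\,\xi_1'=-18c^4\int F,\qquad \int\psi z=3c^2\int F-2c\int Fz ,\label{mel}
\end{equation}
where all integrals are over $\mathbb R$.

The substitution $F=e^{3ct}\,\mathrm{sech}(t/2)\,\Phi$ turns (\ref{F}) into
\[
\Phi''=\big(\tfrac14+3c^2-3c\tanh(t/2)\big)\Phi .
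\]
At $c=c_*$ this is $\Phi''=6cz\,\Phi$, with a positive coefficient. A nonzero solution therefore has at most one zero, and the solution that tends to $0$ at $-\infty$ has none. We draw two conclusions.

\begin{itemize}
\item[(a)] Let $\psi_1$ be the adjoint solution of order $e^{\lambda_1t}$ at $-\infty$. Its $F$ has no zero, so $\int\psi_1\xi_1'\ne0$.
\item[(b)] The two functionals (\ref{mel}) are independent. Otherwise $\int F=\int Fz=0$ for some $F\ne0$. This $F$ would change sign exactly once, at some $t_0$. As $z$ is strictly monotone, $F\,(z-z(t_0))$ would have one sign and integral zero, which is impossible.
\end{itemize}

\noindent The exponential decay is uniform in $c$ near $c_*$, so (a) and (b) remain true there.

\subsection{From the cycle to the loop}
We use Sternberg's theorem with parameters in the following form \cite{takens,bronstein}. Suppose that a hyperbolic matrix has no resonances among its eigenvalues, and let $l\ge1$. Then there are an integer $r$ and a neighborhood of the matrix with this property: every $C^r$ family of vector fields whose linear part lies in that neighborhood is locally linearized by a change of coordinates of class $C^l$ in the state and the parameters.

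Take a transcendental $c$ slightly above $c_*$. The numbers $1$ and $\lambda_{1,2}=\frac12(1+6c\pm\sqrt{1+12c+12c^2})$ are then rationally independent. For nearby parameters there are $C^2$ coordinates around $O_2$ in which
\[
y_0'=\lambda_0y_0,\qquad y_1'=-\lambda_1y_1,\qquad y_2'=-\lambda_2y_2,
\]
with $\lambda_0$ near $1$. Scale and orient the axes so that $\Gamma_1$ crosses $y_0=1$ and $\Gamma_2$ crosses $y_2=1$.

By transversality, $W^u(O_1)$ meets $y_2=1$ in a $C^1$ curve $y_1=\varphi(y_0;\kappa,\eta)$. The part with $y_0>0$ arrives on the section $y_0=1$ as the curve
\[
y_1=Y(y_2;\kappa,\eta)=y_2^{\lambda_1/\lambda_2}\,\varphi\big(y_2^{\lambda_0/\lambda_2};\kappa,\eta\big),\qquad y_2>0 .
\]
Set $Y=0$ for $y_2\le0$. Both exponents exceed one, so $Y$ is $C^1$ and its first derivatives vanish at $y_2=0$.

The curve $W^s(O_1)$ meets the same section at a point $(S_1,S_2)$, which is zero for $\kappa=\eta=0$. The covectors $e^{\lambda_it}dy_i$ define adjoint solutions $\psi_1,\psi_2$ along $\Gamma_1$, the first being that of (a). Melnikov's formula \cite{palmer} and (\ref{kinkid}) give
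\[
\frac{\partial S_i}{\partial\kappa}=-\int\psi_i\,\xi_1',\qquad
\frac{\partial S_i}{\partial\eta}=-6\beta\int\psi_i z .
\]
Put $S=S_1-Y(S_2;\kappa,\eta)$. By (b), $(S,S_2)$ are local coordinates in the $(\kappa,\eta)$ plane. By (a), $\partial S/\partial\kappa\ne0$. When $S=0$ and $S_2$ is small and positive, a branch of $W^s(O_1)$ lies in $W^u(O_1)$. This is a homoclinic loop, and it splits with nonzero speed as $\kappa$ varies.

Let $-\lambda_s,\ \rho\pm i\omega$ be the eigenvalues of $O_1$ at such a point. The construction is continuous in $c$ on a small interval. As $S_2\to0$, $\lambda_s/\rho$ tends to $2/(1-6c)$, which is nonconstant and close to $2+\sqrt6$. We can therefore make $\lambda_s/\rho$ irrational and larger than $3$. Finally, $k$ is close to $6c^2+6c-1<0$. We summarize.\\

\noindent {\bf Proposition 3}: {\em There are values $(\alpha,\gamma,b)$ arbitrarily close to $(c_*,6c_*,6c_*^2)$, and $k_h<0$, such that (\ref{lim}) has a homoclinic loop to a saddle-focus at the origin when $k=k_h$. The loop splits with nonzero speed as $k$ varies. The ratio $\lambda_s/\rho$ is irrational and exceeds $3$.}

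\section{Period Doublings and Strange Attractors}
Fix $(\alpha,\gamma,b)$ as in Proposition 3. By Proposition 1 and the implicit function theorem, for small $\eps$ the system $\Sigma_\tau$ has a homoclinic loop at a delay $\tau_h=\tau_0+O(\eps)$. The loop splits with nonzero speed in $\tau$. Since $k_h<0<b/\gamma$, we have $\tau_h>\tau_c$. The limiting eigenvalues are nonresonant, so the flow on the center manifold has a $C^8$ linearization near the operating point. We now fix such an $\eps$.

Strange attractors are known to occur near dissipative saddle-focus loops; see \cite{homburg}. We need them along the given parameter $\tau$, so we rescale the return map directly, in the manner familiar from homoclinic tangencies \cite{mora}. The notation in this derivation is local to it.

\subsection{The return map}
After a constant change of time, the linearized flow is
\[
\zeta'=(\rho+i)\zeta,\qquad v'=-\lambda v,\qquad \zeta\in\mathbb C,\quad \lambda>3\rho .
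\]
Scale the coordinates so that the loop leaves through $(\zeta,v)=(1,0)$ and returns through $(0,1)$. On the section $\zeta=e^u$, with $u$ real and small, use the coordinates $(u,v)$. The flow along the loop maps this section diffeomorphically to $v=1$. Denote the inverse map by $u=U(\zeta)$, $v=Z(\zeta)$. Because the loop splits with nonzero speed, we can use $\mu=Z(0)$ as the parameter in place of $\tau$. Multiplying $\zeta$ by a positive function of $\mu$, we arrange that $U(0)=0$. The return map $(u,v)\mapsto(\bar u,\bar v)$ is then given by
\begin{equation}
u=U(\zeta),\quad v=Z(\zeta),\quad \zeta=e^{\bar u-(\rho+i)t},\quad \bar v=e^{-\lambda t},\label{ret}
\end{equation}
where $t$ is the time of passage near the equilibrium.

For a large integer $n$ put
\[
t=2\pi n+\theta,\qquad r=e^{-2\pi n\rho},\qquad p=u/r,\qquad q=(v-\mu)/r .
\]
Regard $r$ for the moment as an independent parameter. Then $p$ and $q$ are $C^7$ functions of $(\theta,\bar u,r,\mu)$, including at $r=0$. At $r=\mu=0$,
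\[
p=e^{\bar u}U_1(\theta),\qquad q=e^{\bar u}Z_1(\theta),
\]
where $U_1,Z_1$ are the linear parts of $U,Z$ evaluated at $e^{-(\rho+i)\theta}$.

The function $Z_1$ is a nonzero damped sinusoid, so it has critical values of both signs. Choose a critical point $\theta_0$ such that $q_0=Z_1(\theta_0)$ has the sign of $d\mu/d\tau$. Then $Z_1''(\theta_0)=-(1+\rho^2)q_0$. Also $U_1'(\theta_0)\ne0$, since $(U,Z)$ is a diffeomorphism. Near $(\theta_0,0)$ we can therefore solve for
\[
\theta=\Theta(p,q;r,\mu),\qquad \bar u=\Psi(p,q;r,\mu).
\]
At the point $(p,q)=(U_1(\theta_0),q_0)$ with $r=\mu=0$,
\[
\Psi=\Psi_p=0,\qquad \Psi_q=\frac1{q_0},\qquad \Psi_{pp}=\frac{1+\rho^2}{U_1'(\theta_0)^2}=:2J>0 .
\]
Hence the equations $\Psi_p=0$, $\Psi=rp$ have a $C^6$ solution $p_c(r,\mu)$, $q_c(r,\mu)$. Introduce coordinates $(x_1,y_1)$ and a parameter $\nu$ by
\begin{equation}
p=p_c+rx_1,\qquad v=r^3y_1,\qquad \mu=-rq_c-r^3\nu .\label{resc}
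\end{equation}
The map (\ref{ret}) becomes
\begin{align*}
\bar x_1&=r^{-2}\big[\Psi\big(p_c+rx_1,\;q_c+r^2(\nu+y_1);r,\mu\big)-rp_c\big],\\
\bar y_1&=e^{-2\pi n(\lambda-3\rho)}\,e^{-\lambda\Theta}.
\end{align*}
By Taylor's formula, the first expression is a $C^3$ function of $(x_1,y_1,\nu,r,\mu)$ up to $r=0$. At $r=\mu=0$ it equals $Jx_1^2+(\nu+y_1)/q_0$.

Now restore $r=e^{-2\pi n\rho(\mu)}$. Its $j$th derivative in $\mu$ is $O(n^jr)$. For large $n$, the last equation in (\ref{resc}) therefore has a unique small solution $\mu_n(\nu)$. Both $\mu_n$ and $r$ tend to zero in $C^3$ on compact sets of $\nu$, and
\[
\mu_n=-rq_0(1+o(1)),\qquad \mu_n'=-r^3(1+o(1)).
\]
Since $\lambda>3\rho$, $\bar y_1$ also tends to zero in $C^3$. Finally put $x=-Jx_1$, $y=-Jy_1/q_0$ and $m=-J\nu/q_0$. As $n\to\infty$, the return maps converge to
\begin{equation}
(x,y)\longmapsto(m-x^2+y,\;0)\label{quad}
\end{equation}
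in $C^3$ on compact sets of $(x,y,m)$.

Let $I_n$ be the interval of delays corresponding to $0\le m\le2$. By the choice of the sign of $q_0$, these intervals accumulate at $\tau_h$ from below, and $m$ increases with $\tau$ on each. The return maps are embeddings. The passage near the equilibrium has Jacobian $\lambda e^{-\lambda t}/|\zeta|^2$ in absolute value, and $\theta,\bar u$ stay bounded. So the ratio of the Jacobians of the return map at any two points of a fixed compact set is bounded uniformly in $n$.

\subsection{Bifurcations of the return map}
We use two results on the family $f_m(x)=m-x^2$. Let $m_*\in(1.5,1.55)$ be the real root of $m^3-2m^2+2m-2$.

First, the stable fixed point of $f_m$ starts the classical sequence of period doublings at $3/4=m_1<m_2<\dots<m_*$. At each one the multiplier crosses $-1$ with nonzero speed \cite{levin}. Each is supercritical, because $f_m$ has negative Schwarzian derivative. Any finite number of them persists in families $C^3$ close to (\ref{quad}).

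Second, we use the theorem of Wang and Young \cite{wy1,wy2} in the following special case. Let $F_m(x,y)$ be a $C^3$ family mapping a rectangle $I\times[-d,d]$ into the interior of $I$. Suppose that
\begin{itemize}
\item $F_{m_*}(\cdot,0)$ has negative Schwarzian derivative, only repelling cycles, and one nondegenerate critical point, which is eventually mapped to a fixed point;
\item this last relation is broken with nonzero speed as $m$ varies;
\item $\partial F_{m_*}/\partial y\ne0$ at the critical point.
\end{itemize}
Then every family of embeddings with a given bound on Jacobian ratios and sufficiently $C^3$ close to $(F_m,0)$ has a Sinai-Ruelle-Bowen (SRB) measure for a set of $m$ near $m_*$ of positive Lebesgue measure. An SRB measure is an invariant probability with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

For (\ref{quad}) take $I=[-1.6,1.6]$ and $d=0.01$. The positive fixed point of $f_m$ is $x_m=(\sqrt{1+4m}-1)/2$. At $m_*$ we have $f_m^2(0)=m-m^2=-x_m$, so $f_m^3(0)=x_m$. The multiplier of $x_m$ is $-2(m^2-m)<-1$. All cycles are then repelling, since a nonrepelling cycle of a real quadratic map attracts the critical point. Moreover
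\[
\frac d{dm}\big(f_m^2(0)+x_m\big)=1-2m+\frac1{\sqrt{1+4m}}<0,
\]
and $\partial F_m/\partial y=1$. The theorem thus applies for all large $n$.

The return map sends the rectangle into its interior, and the center manifold attracts exponentially. The suspension of the maximal invariant set of the rectangle therefore attracts a neighborhood in the full phase space $C([-\tau,0],\mathbb R^4)$. We call such an attracting set a {\em strange attractor} when its return map has an SRB measure. Likewise, cycles that are stable on the center manifold are stable for $\Sigma_\tau$.

For fixed $\eps$, the operating point depends smoothly on $(P_m,V_{ref},K_A)$, because $\Delta(0)\ne0$. The strict inequalities of Sections 3.2 and 4, the splitting of the loop, the linearization and the condition $\lambda>3\rho$ all survive small changes of these parameters. This completes the proof of our main result.\\

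\noindent {\bf Proposition 4}: {\em Assume {\rm[A1]} and {\rm[A2]}, and fix a reference point (\ref{ref}) with terminal voltage $V_*\ge1$. There are constants $T_0$ and $L$ such that, for every $T'_{do}>T_0$, there is a nonempty open set of $(P_m,V_{ref},K_A)$ for which $\Sigma_\tau$ has an operating point and two delays $0<\tau_c<\tau_h$ with the following properties.
\begin{itemize}
\item[(i)] The operating point is exponentially stable for $0\le\tau<\tau_c$ and unstable for all $\tau>\tau_c$. At $\tau_c$ a stable limit cycle is born in a supercritical Andronov-Hopf bifurcation.
\item[(ii)] At $\tau_h$ the operating point is a saddle-focus with a homoclinic loop.
\item[(iii)] There are infinitely many disjoint intervals $I_n\subset(\tau_c,\tau_h)$ accumulating at $\tau_h$. Each contains a set of delays of positive Lebesgue measure for which $\Sigma_\tau$ has a strange attractor.
\item[(iv)] For every $N$ and all large $n$, this set is preceded in $I_n$ by $N$ successive supercritical period doublings of a stable cycle.
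\item[(v)] The loop and the attractors in (iii) and (iv) lie within $L/(T'_{do})^2$ of the operating point. For $\tau=0$, every solution that stays in this neighborhood converges to an equilibrium.
\end{itemize}
The values $(\delta_0,E_0,K_A)$ are within $O(1/T'_{do})$ of the reference point, and $\tau_h-\tau_c=O(1/T'_{do})$. Both delays can be placed in any neighborhood of $\tau_*$ in (\ref{taustar}), with $T_0$ and $L$ depending on that neighborhood.}\\

\noindent By (v), a limiter whose range contains the reference field voltage in its interior is never active on these attractors when $T'_{do}$ is large. The conclusions then hold for the model with the limiter as well.

\section{Conclusions}
We have shown that excitation delay alone can turn a stable operating point of the SMIB model into one surrounded by stable cycles, period doublings and strange attractors. No forcing, saturation or loss of synchronism is involved. The attractors occur for a set of delays of positive measure, and the loading, gain and delay near which they appear are given in closed form.

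The result is asymptotic and we have not estimated $T_0$. It concerns heavily loaded operating points and gains near $K_*$. We also do not prove that the cycles which double in $I_n$ lie on the branch born at $\tau_c$. A proof for the high gain data simulated in \cite{kav}, with $K_A=200$ and $P_m=0.9$, remains open.

\section*{Appendix A}
We prove (\ref{ineq}). All quantities are taken at the reference point. Put $n_1=A^2s+v_q$ and $n_2=A^2s+Bv_q$. Then $K_5=-n_2\sin\delta/V$, $K_6=Cv_q/V$ and
\[
R_E=1+(a-1)\frac{n_1}{n_2}\ge a .
\]
Convexity of the Euclidean norm gives
\[
VV_{\delta\delta}\ge v_d\,\partial_\delta^2v_d+v_q\,\partial_\delta^2v_q=-A^2(1-s^2)+Bsv_q .
\]
Hence
\begin{equation}
R_{\delta\delta}=-(a-1)s+K_*V_{\delta\delta}\ge-(a-1)A^2/n_2 .\label{Rdd}
\end{equation}
From $V\ge1$ we get $v_q^2\ge1-A^2+A^2s^2$, so $v_q\ge s$ and $v_q^2\ge1-A^2$. We also have $s\Lambda\ge h$, $C\Lambda\ge CE_*\ge v_q$ and $1-A=C(1-h)$. These give two bounds,
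\[
n_1\Lambda\ge(A^2+1)h\ge2A^2h,\qquad
n_1\Lambda\ge A^2h+\frac{1-A^2}{C}\ge A^2(2-h).
\]
As $\max(2h,2-h)\ge4/3$, it follows that $A^2/\Lambda\le\frac34n_1$. By (\ref{Rdd}), $R_{\delta\delta}/\Lambda>-\frac34R_E$, so $6\alpha_0>\frac32R_E$. On the other hand $K_2K_4\le(a-1)/X$, and [A2] says that $T_A^2\le MX/2$. Thus
\[
0<\gamma_0(0)\le R_E+\frac{a-1}2<\frac32R_E<6\alpha_0 .
\]

\section*{Appendix B}
The first identity in (\ref{kinkid}) follows from
\begin{align*}
\xi_1'&=12z^3+(6c-18)z^2+6(1-c)z,\\
\xi_1''&=36z^4+(12c-72)z^3+(42-18c)z^2-6(1-c)z,
\end{align*}
and the second from $z'=z^2-z$.\\

\noindent For a solution $F$ of (\ref{F}), write $[u,v]$ for $uF+vF'$. Then
\[
D[u,v]=[u'-6c^2v,\;v'+u-pv].
\]
Starting from $\psi=[-2c,1]$ and $\phi=\psi'-c\psi$, we find
\begin{align*}
\phi&=[-4c^2,\;2z-1+3c],\\
\phi'&=[-6c^2(2z-1+3c),\;6z^2-6(1-3c)z+1-9c+14c^2],\\
\phi''-5c\phi'&=\big[-6c^2\big(8z^2-8(1-c)z+1-4c-c^2\big),\\
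&\qquad 24z^3-(36-60c)z^2+(14-60c+34c^2)z\\
&\qquad -1+10c-17c^2-4c^3\big].
\end{align*}
The last expression equals $(2\xi_1-k_0)\phi+\beta\psi$, which proves (\ref{adj}).\\

\noindent Let $\mathcal Au=u''-(pu)'+6c^2u$. By (\ref{F}), $\int F\,\mathcal Au=0$ for every polynomial $u$ in $z$. We have
\begin{align*}
\mathcal A1&=2z'+6c^2,\\
\mathcal Az&=6z^3-(8-6c)z^2+(2-6c+6c^2)z,\\
\mathcal Az^2&=12z^4-(18-12c)z^3+(6-12c+6c^2)z^2,
\end{align*}
and consequently
\[
\xi_1''+2c\xi_1'=3\mathcal A(z^2-z-c^2)+18c^4 .
\]
Since $\int\psi u=-\int F(u'+2cu)$, this identity gives the first formula in (\ref{mel}). The expression for $\mathcal A1$ gives the second.

\end{document}
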